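\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TP}{\mathrm{TP}^{(p,q)}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Regularity theory for tangent-point energies:\\ The degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

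\begin{document}
\maketitle

\begin{abstract}
Blatt and Reiter proved that stationary points of the knot energies $\TP$ are smooth if $q=2$ and $4<p<5$. We treat the other exponents $q>1$, for which the Euler--Lagrange system is degenerate or singular. In the whole sub-critical range, stationary points are more regular than general curves of finite energy. For $p\ge2q$, and slightly below, they are of class $C^{2,\alpha}$. This covers the original tangent-point energies and their minimizers in every knot class. Where the curvature does not vanish, these curves are smooth if $q$ is an even integer, and smooth away from cross tangents otherwise. The results are local. Local counterexamples show that cross tangents do destroy smoothness whenever $q$ is not an even integer, and that the curvature can jump if $p<2q-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The astronauts of Strzelecki and von der Mosel~\cite{SM} are still under way along their closed loop $\g:\R/\Z\to\R^n$. Since Blatt and Reiter~\cite{BR} replaced their shuttle, the cockpit has two dials, marked $p$ and $q$, and a display showing
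\begin{equation}\label{eq:tp}
 \TP(\g)=\iint_{(\R/\Z)^2}\frac{\dist(\g(t'),\ell(t))^q}{|\g(t')-\g(t)|^p}\,|\g'(t)||\g'(t')|\dd t\dd t',
\end{equation}
where $\ell(t)=\g(t)+\R\g'(t)$. Among all loops of given length and knot type, the autopilot selects one with the lowest reading. For $q=2$ and $4<p<5$ the manual guarantees a perfectly smooth ride. The captain, however, prefers the old setting $p=2q$, for which the integrand measures the curvature of an honest circle. The crew would like to know whether the acceleration will at least stay bounded.

We will see that it is even H\"older continuous, but that a perfectly smooth ride should not be taken for granted.

Let us recall what is known. The original tangent-point energies $\mathscr E_q=2^q\,\mathrm{TP}^{(2q,q)}$ were proposed by Gonzalez and Maddocks~\cite{GM}. For $q>2$, curves of finite energy are embedded manifolds of class $C^{1,1-2/q}$ by~\cite{SM}, and Blatt~\cite{Bl} identified the energy space. The family~\eqref{eq:tp} was introduced in~\cite{BR}. In the sub-critical range
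\begin{equation}\label{eq:range}
 q>1,\qquad q+2<p<2q+1,
\end{equation}
an injective $C^1$-curve parametrized by arc-length has finite energy precisely if it lies in $W^{(p-1)/q,q}$, and every knot class contains a minimizer~\cite[Thms.~1.1, 1.3]{BR}. The main result of that paper, \cite[Thm.~1.5]{BR}, is the smoothness of stationary points for $q=2$. It applies to none of the energies $\mathscr E_q$, and its authors did not expect it to extend to $q\ne2$.

The case $q=2$ has been developed further, including the Palais--Smale condition, analyticity, and convergence of gradient flows; see~\cite{FSSM,DF}. D\"ohrer and Dohmen~\cite{DD} showed that circles are the only global minimizers for a wide range of parameters. In the critical case $p=q+2$, $q\ge2$, Blatt, Reiter, Schikorra, and Vorderobermeier~\cite{BRSV} proved that locally critical embeddings in $\R^3$ are of class $C^{1,\beta}$ for some $\beta>0$. They remark that their argument adapts to $p>q+2$. Beyond this we know of no regularity theorem for stationary points with $q\ne2$.

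Throughout, we assume either~\eqref{eq:range} or $p=q+2$, $q\ge2$. A closed curve is \emph{admissible} if it is injective, parametrized by arc-length, and of class $W^{(p-1)/q,q}\cap C^{1,\beta}$ for some $\beta>0$. Under~\eqref{eq:range} the H\"older condition is automatic. An admissible curve is \emph{stationary on} an open set $O\subset\R/\Z$ if, for some $\lambda\in\R$,
\begin{equation}\label{eq:stat}
 \tfrac{\mathrm d}{\mathrm d\tau}\big|_{\tau=0}\big(\TP+\lambda\,\mathrm{length}\big)(\g+\tau\Phi)=0
 \qquad\text{for all }\Phi\in C_c^\infty(O,\R^n).
\end{equation}
The first variation exists and is a bounded linear functional on $C^1\cap W^{(p-1)/q,q}$, see~\cite[Thm.~1.4, Rem.~1.6]{BR}. So~\eqref{eq:stat} extends to all $\Phi$ in this space with compact support in $O$. Stationary points with respect to fixed length correspond to $O=\R/\Z$.

\begin{theorem}[Stationary points have continuous curvature]\label{thm:C2}
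There is an $\eps_*=\eps_*(n,q)\in(0,\frac12]$ with the following property. If $p>2q-\eps_*$ and $\g$ is stationary on $O$, then $\g\in C^{2,\alpha}_{\rm loc}(O)$ for some $\alpha=\alpha(n,p,q)>0$. One may take $\alpha=\frac pq-2$ if $q\ge2$ and $p>2q$, and $\alpha=\frac{p-q-2}2$ if $q<2$.
\end{theorem}

For $q\le2$ this imposes no further condition on $p$. For every $q>2$ it shows that the minimizers of $\mathscr E_q$ in any knot class are of class $C^{2,\alpha}$. In particular they have positive thickness.

Higher regularity depends on the global shape of the curve. We call a pair $(t,t')$, $t\ne t'$, a \emph{cross tangent} if $\g(t')\in\ell(t)$, and we say that $t$ and $t'$ \emph{take part} in it. It is \emph{transversal} if $\g'(t)$, $\g''(t)$, $\g'(t')$ are linearly independent.

\begin{theorem}[Smoothness]\label{thm:smooth}
In the situation of Theorem~\ref{thm:C2}, let $O^*=\{t\in O\mid\g''(t)\ne0\}$.
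\begin{enumerate}
\item The curve $\g$ is $C^\infty$ near every point of $O^*$ that takes part in no cross tangent.
\item It is of class $C^j$ on $O^*$ for every integer $j<q$.
\item It is $C^\infty$ on $O^*$ if $q$ is an even integer, and on all of $O$ if $q=2$.
\end{enumerate}
\end{theorem}

For all remaining parameters we still gain differentiability. Both exponents in the next statement exceed the exponent $(p-1)/q$ of the energy space.

\begin{theorem}[Higher differentiability]\label{thm:sob}
If $q\ge2$ and $\g$ is stationary on $O$, then $\g\in W^{t,q}_{\rm loc}(O)$ for all $t<\min\{\frac{p+1}q,\frac{p-3}{q-2}\}$. The second entry is read as $\infty$ for $q=2$.
\end{theorem}

These are local theorems, and as such they need restrictions of the kind we have imposed.

\begin{theorem}[Counterexamples]\label{thm:ex}
\hfill
\begin{enumerate}
\item Let $p>2q-\frac12$ and let $q$ not be an even integer. There is an admissible curve in $\R^3$ which is stationary on an open arc, with $\lambda>0$, and has positive curvature there, but is not $C^\infty$ on that arc.
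\item Let $p<2q-2$. There is an admissible planar curve which is stationary on an open arc, with $\lambda>0$, but is not $C^2$ on that arc.
\end{enumerate}
\end{theorem}

Thus, in the range of Theorem~\ref{thm:C2}, stationary arcs of positive curvature are always smooth \emph{if and only if} $q$ is an even integer. The singularity in~(i) is caused by a cross tangent, and a knotted curve cannot avoid having one.

\begin{theorem}[Knotted stationary points]\label{thm:knot}
Let $q$ not be an even integer. A non-trivially knotted curve in $\R^3$ which is stationary on $\R/\Z$ either fails to be $C^\infty$ or has a non-transversal cross tangent.
\end{theorem}

\begin{remark}[The critical case]
For $p=q+2$ and $n=3$, the H\"older condition required of admissible curves is supplied by the result of~\cite{BRSV} quoted above. In particular, closed curves that are everywhere locally critical for $\mathscr E_2$ in the sense of~\cite{BRSV} are smooth.
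\end{remark}

\begin{remark}[What remains open]
We do not decide $C^2$-regularity in the strip $2q-2\le p\le2q-\eps_*$, nor smoothness at zeros of the curvature for even $q\ge4$. The curves in Theorem~\ref{thm:ex} are only shown to be stationary on an arc. To obtain a non-smooth minimizer from Theorem~\ref{thm:knot} one would have to exclude its second alternative.
\end{remark}

In Section~\ref{sec:var} we write the Euler--Lagrange equation as a system resembling the fractional $q$-Laplace equation. Section~\ref{sec:diff} adapts the method of iterated differences, developed for that equation in~\cite{BL,DKLN,BDLMS}. For $p=2q$ it just fails to bound the curvature. Gradient H\"older estimates for the scalar fractional $q$-Laplacian were obtained recently by Giovagnoli, Jesus, and Silvestre~\cite{GJS} and by Lee, Ok, and Song~\cite{LOS}. They rest on truncation arguments, which are not available here: the unknown is vector-valued, and its values are compared with means instead of other values. In Section~\ref{sec:hole} we use Widman's hole-filling technique~\cite{Wi} instead. The key is a nonlinear Poincar\'e inequality, Lemma~\ref{lem:poinc}. Theorem~\ref{thm:smooth} is proved in Section~\ref{sec:boot}, and Theorems~\ref{thm:ex} and~\ref{thm:knot} in Section~\ref{sec:ex}. The appendices contain a chain rule and the existence of cross tangents.

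We abbreviate
\[
 \sigma=p-q-1\in[1,q),\qquad s=\sigma/q,\qquad \nu=p+1-2q,
\]
and write $\delta_h\phi=\phi(\cdot+h)-\phi$, $H^t=W^{t,2}$, and $\|\cdot\|_q$ for the $L^q$-norm. We freely use the standard embedding, product, and composition theorems for these spaces~\cite{RS,BM}, as well as their description by differences. If $\phi\in W^{t,q}$ and $t\le N$, then $\|\delta_h^N\phi\|_q\le Ch^t$. Conversely, such a bound on an interval gives $\phi\in W^{t',q}_{\rm loc}$ there for all $t'<t$. In the supremum norm it gives $\phi\in C^t_{\rm loc}$ if $t$ is not an integer. Constants denoted by $C_0$ depend only on $n$ and $q$, whereas $c$ and $C$ may also depend on $p$, the curve, and the chart.

\section{First variation}\label{sec:var}

Let $\g$ be stationary on $O$, with image $\Gamma$, and let $t_0\in O$. Rigid motions and dilations only multiply $\lambda$ by a positive factor. So we may assume that $\g(t_0)=0$ and that an arc $\Gamma_0\subset\g(O)$ is the graph of a function
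\[
 U:[-6,6]\to\R^{n-1},\qquad U(0)=U'(0)=0,\qquad|U'|\le\eps_0,
\]
where $\eps_0=\eps_0(n,q)$ is fixed below. We call this a \emph{chart} at $t_0$. We choose smooth even cut-off functions with values in $[0,1]$ such that
\begin{align*}
 \zeta&=1\text{ on }[-\tfrac12,\tfrac12],&\chi&=1\text{ on }[-2,2],&\zeta_0&=1\text{ on }[-5,5],
\end{align*}
with supports in $(-\frac34,\frac34)$, $(-3,3)$, and $(-6,6)$ respectively. Our unknown is $u=\zeta_0U'\in W^{s,q}\cap C^\beta(\R)$. We put $J=(-1,1)$ and, for functions $\phi$ on $\R$,
\begin{gather*}
 \overline\phi(x,w)=\frac1w\int_x^{x+w}\phi,\qquad D\phi=\overline\phi-\phi(x),\qquad Z\phi=\big(\phi(x),\phi(x+w),D\phi\big),\\
 \mathrm d\mu=\chi(w)|w|^{-1-\sigma}\dd x\dd w .
\end{gather*}
Minkowski's inequality gives $\|D\phi\|_{L^q(\mu)}\le C[\phi]_{W^{s,q}}$. In the other direction we will use
\begin{equation}\label{eq:sym}
 \phi(x+w)-\phi(x)=D\phi(x,w)-D\phi(x+w,-w).
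\end{equation}

Interactions at short range are described by
\[
 F(a,b,d)=\Big(|d|^2-\frac{(a\cdot d)^2}{1+|a|^2}\Big)^{q/2}\,\frac{\sqrt{1+|a|^2}\sqrt{1+|b|^2}}{(1+|a+d|^2)^{p/2}},
\]
and all others by the Lagrangian
\begin{equation}\label{eq:L}
 L(x,z,a)=\sqrt{1+|a|^2}\,\Big(\lambda+\int_\Gamma\chi^c(x,P)\,\frac{\dist(P,X+\R(1,a))^q+\dist(X,\ell_P)^q}{|X-P|^p}\dd\mathcal H^1(P)\Big).
\end{equation}
Here $X=(x,z)$, and $\ell_P$ is the tangent line at $P$. The weight $\chi^c(x,P)$ equals $1-\chi(y-x)$ for $P=(y,U(y))\in\Gamma_0$, and $1$ otherwise. For $X$ near the graph over $\overline J$ the denominator is bounded below wherever $\chi^c\ne0$. So $L$ is as regular there as the function $|\cdot|^q$.

\begin{proposition}[Euler--Lagrange equation]\label{prop:EL}
For all $\phi\in W^{s,q}\cap C^0$ with compact support in $J$ we have
\begin{equation}\label{eq:EL}
 \langle\cN(u),\phi\rangle:=\int\nabla F(Zu)\cdot Z\phi\dd\mu=\int f\cdot\phi\dd x,
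\end{equation}
where
\begin{equation}\label{eq:f}
 f(x)=\mathrm{const}-L_a(x,U(x),u(x))+\int_0^xL_z(y,U(y),u(y))\dd y .
\end{equation}
In particular $|\delta_hf|\le C(h+|\delta_hu|)^{m-1}$ with $m=\min\{q,2\}$.
\end{proposition}

\begin{proof}
The chord from $(x,U(x))$ to $(x+w,U(x+w))$ is $w(1,U'(x)+DU')$. Hence on $\Gamma_0\times\Gamma_0$ the integrand of~\eqref{eq:tp} equals $F(ZU')|w|^{q-p}$. We split it by means of $\chi(w)$ and replace $U$ by $U_\tau=U+\tau\varphi$, $\varphi\in C_c^\infty(J)$. Since $\chi(y-x)=1$ for $x,y\in J$, the functional in~\eqref{eq:stat} becomes, up to a constant,
\[
 \int F\big(Z(u+\tau\varphi')\big)\dd\mu+\int_JL(x,U_\tau,U_\tau')\dd x .
\]
By dominated convergence its derivative at $\tau=0$ is $\langle\cN(u)-f,\varphi'\rangle$. So the distribution $\cN(u)-f$ is constant on $J$, and we absorb this constant in $f$. General $\phi$ are obtained by mollification, because $F_d(Zu)\in L^{q/(q-1)}(\mu)$ and $F_a(Zu),F_b(Zu)\in L^1(\mu)$.
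\end{proof}

Let $|a|,|b|\le\eps_0$ and $0<|d|\le2\eps_0$. For $i+j\le2$ we have $|\partial_{(a,b)}^i\partial_d^jF|\le C_0|d|^{q-j}$. We fix $\eps_0$ so small that also $F_{dd}\ge|d|^{q-2}/C_0$. Given two arguments $(a,b,d)$ and $(\tilde a,\tilde b,\tilde d)$, denote increments by $\delta$ and put
\[
 W=|d|+|\tilde d|,\qquad\Delta=|\delta a|+|\delta b|,\qquad g^2=W^{q-2}|\delta d|^2+W^q\Delta^2 .
\]
The mean of $|\cdot|^{q-2}$ over the segment $[d,\tilde d]$ is comparable to $W^{q-2}$. Therefore
\begin{equation}\label{eq:struc}
\begin{gathered}
 |\delta F_d|\le C_0W^{q/2-1}g,\qquad|\delta F_a|+|\delta F_b|\le C_0W^{q/2}g,\\
 \delta F_d\cdot\delta d\ge g^2/C_0-C_0W^q\Delta^2 .
\end{gathered}
\end{equation}
All these expressions are read as zero if $W=0$.

\begin{remark}[Change of chart]\label{rem:chart}
For each of the H\"older and Sobolev classes below, $u$ belongs to it near $0$ if and only if $\g'$ does near $t_0$. Indeed, bi-Lipschitz substitutions preserve the classes of order at most one, and differentiation by arc-length is $(1+|u|^2)^{-1/2}\partial_x$. Thus regularity proved near $0$ in a chart at each point of $O$ holds for $\g'$ locally on $O$. It then holds for $u$ on all of $\R$, in every chart. We use this after each step of an iteration.
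\end{remark}

\section{Difference quotients}\label{sec:diff}

In this section we prove Theorem~\ref{thm:sob}, and Theorem~\ref{thm:C2} for $p>2q$. Let $0<h<\frac18$ and $v=\delta_hu$. We write $W_h$, $\Delta_h$, $g_h$ for the quantities in~\eqref{eq:struc} formed with the arguments $Zu(x,w)$ and $Zu(x+h,w)$. So $\delta d=Dv$ and $\Delta_h=|v(x)|+|v(x+w)|$. We also set $\hat v=\Delta_h+\overline{|v|}$. Testing~\eqref{eq:EL} with $\delta_{-h}\phi$ gives
\begin{equation}\label{eq:ELh}
 \int\delta_h[\nabla F(Zu)]\cdot Z\phi\dd\mu=\int\delta_hf\cdot\phi\dd x
\end{equation}
for $\phi$ supported in $[-\frac34,\frac34]$.

\begin{lemma}[Energy estimate]\label{lem:energy}
With $m=\min\{q,2\}$ and $I_h=\int(W_h+|w|)^q\,\hat v^m\dd\mu$,
\[
 \int\zeta(x)^2g_h^2\dd\mu\le C\big(I_h+h^m+\|v\|_q^m\big).
\]
\end{lemma}

\begin{proof}
The left-hand side is finite since $g_h\le CW_h^{q/2}$. We take $\phi=\zeta^2v$ in~\eqref{eq:ELh}. By Proposition~\ref{prop:EL} the right-hand side of~\eqref{eq:ELh} is at most $C(h^m+\|v\|_q^m)$. With $e=\zeta-\zeta(x)$ we have
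\[
 D\phi=\zeta(x)^2Dv+2\zeta(x)\,\overline{ev}+\overline{e^2v}.
\]
By~\eqref{eq:struc} the first summand contributes at least $c\int\zeta^2g_h^2\dd\mu-CI_h$. The contribution of the second is bounded pointwise by
\[
 C\zeta W_h^{q/2-1}g_h|w|\hat v\le\eps\zeta^2g_h^2+C_\eps(W_h+|w|)^q\hat v^m
\]
for any $\eps>0$. This is Young's inequality; for $q<2$ one first uses $W_h^{q/2-1}g_h\le Cg_h^{2-2/q}$. For the third summand we note that
\[
 \partial_x\overline{e^2v}=w^{-1}e(x+w)^2v(x+w)-2\zeta'(x)\,\overline{ev}
\]
is bounded by $C|w|\hat v$. As $\sigma<q$, its $L^q(\mu)$-norm is at most $C\|v\|_q$. Moving the difference back, we obtain
\[
 \Big|\int\delta_h[F_d(Zu)]\cdot\overline{e^2v}\dd\mu\Big|\le Ch\,\|F_d(Zu)\|_{L^{q/(q-1)}(\mu)}\|v\|_q\le Ch\|v\|_q .
\]
Finally, since $g_h\le CW_h^{q/2-1}\hat v$, the terms containing $F_a$ and $F_b$ are bounded by
\[
 CW_h^{q/2}g_h(\zeta(x)+|w|)\hat v\le\eps\zeta^2g_h^2+C_\eps(W_h+|w|)^q\hat v^2 .
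\]
We choose $\eps$ small and absorb.
\end{proof}

\begin{proposition}[The case $q<2$]\label{prop:sub}
If $q<2$, then $u\in C^{1,(\sigma-1)/2}$.
\end{proposition}

\begin{proof}
Here $\sigma>1$. Suppose that $u\in C^{0,\beta}$ with $0<\beta\le1$. Then the right-hand side in Lemma~\ref{lem:energy} is at most $Ch^{q\beta}$, and $g_h^2\ge c|w|^{-\beta(2-q)}|Dv|^2$. By~\eqref{eq:sym},
\[
 [v]_{H^\tau(-1/2,1/2)}^2\le Ch^{q\beta},\qquad2\tau=\sigma+\beta(2-q)\in(1,2).
\]
Morrey's embedding gives $|\delta_h^2u|\le Ch^{\tau-1/2+q\beta/2}=Ch^{\beta+(\sigma-1)/2}$ on $(-\frac14,\frac14)$. After finitely many steps we reach $\beta=1$, and one more step proves the claim.
\end{proof}

\begin{proposition}[The case $q\ge2$]\label{prop:super}
Let $q\ge2$. If $p\le2q-1$, then $u\in W^{t,q}$ for all $t<\sigma/(q-2)$. If $p>2q-1$, then
\begin{equation}\label{eq:h2}
 [v]^q_{W^{s,q}(-1/2,1/2)}\le C\int\zeta^2g_h^2\dd\mu\le Ch^2,
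\end{equation}
and $u\in W^{t,q}$ for all $t<s+2/q$.
\end{proposition}

\begin{proof}
The first inequality in~\eqref{eq:h2} holds for every $p$, by $|Dv|^q\le g_h^2$ and~\eqref{eq:sym}. So a bound $Ch^a$, $0<a\le2$, for the right-hand side in Lemma~\ref{lem:energy} yields $\|\delta_h^2u\|_{L^q(-1/4,1/4)}\le Ch^{s+a/q}$. Hence $u\in W^{t,q}$ for all $t<s+a/q$. As $u$ is H\"older continuous, some $a>0$ is available at the outset.

Now let $u\in W^{t,q}$ with $s<t\le1$, so that $u\in C^{t-1/q}$. For $0\le\vartheta\le2$ we estimate the factors $(W_h+|w|)^\vartheta$ and $\hat v^{2-\vartheta}$ by their suprema and apply H\"older's inequality to the rest. This gives
\[
 \int(W_h+|w|)^q\hat v^2\dd x\le C|w|^{tq-\vartheta/q}\,h^{2t-(2-\vartheta)/q}.
\]
The right-hand side is integrable against $\chi|w|^{-1-\sigma}$ if $\vartheta/q<q(t-s)$. Moreover $h^2+\|v\|_q^2\le Ch^{2t}$. Therefore $u\in W^{t',q}$ for all
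\[
 t'<\Theta(t):=\min\big\{s+\tfrac{2t}q,\ t+\tfrac2q(t-\tfrac1q)\big\}.
\]
The function $\Theta$ is continuous, and $\Theta(t)>t$ as long as $t(q-2)<\sigma$. This proves the claim for $\sigma\le q-2$, that is, for $p\le2q-1$.

If $\sigma>q-2$, we reach every order below $\Theta(1)>1$. Since $\Theta(1)-1/q>s$, we obtain $u\in W^{1,q}\cap C^\beta$ for some $\beta\in(s,1)$. Then $I_h\le C\|v\|_2^2\le Ch^2$, and~\eqref{eq:h2} follows.
\end{proof}

Proposition~\ref{prop:super} proves Theorem~\ref{thm:sob}. If $q\ge2$ and $p>2q$, then~\eqref{eq:h2} and Morrey's embedding give $|\delta_h^2u|\le Ch^{s+1/q}$ near $0$, where $s+1/q=p/q-1\in(1,2)$. Together with Proposition~\ref{prop:sub}, this proves Theorem~\ref{thm:C2} for $p>2q$.

\section{Hole filling}\label{sec:hole}

We turn to the range containing the original tangent-point energies,
\[
 q\ge2,\qquad\theta:=2q-p\in[0,\tfrac12],\qquad\mathrm d\mu=\chi(w)|w|^{\theta-q}\dd x\dd w .
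\]
Let $\kappa=u'$. Proposition~\ref{prop:super} and the Sobolev embeddings give $u\in C^\beta$ for all $\beta<1-\theta/q$, and
\begin{equation}\label{eq:known}
 \kappa\in L^{3q/2},\qquad W_h^q|w|^{\theta-q}\le C|w|^{-1/2}.
\end{equation}
The limits of $W_h$, $\Delta_h/h$, and $g_h/h$ as $h\to0$ are
\[
 W=2|Du|,\qquad\Delta=|\kappa(x)|+|\kappa(x+w)|,\qquad g=\big(W^{q-2}|D\kappa|^2+W^q\Delta^2\big)^{1/2}.
\]
For each $\varrho>0$ we have $g_h/h\to g$ in $L^2(\{|w|>\varrho\},\mu)$. By~\eqref{eq:h2}, the functions $g_h/h$ and $g$ are thus bounded in $L^2(\Omega,\mu)$, where $\Omega=\{|x|\le\frac12\}\cup\{|w|\ge\frac14\}$.

Fix a centre $|x_0|\le\frac1{16}$; no constant will depend on it. We set
\[
 B_R=[x_0-R,x_0+R],\qquad Q_R=\{(x,w)\mid x,x+w\in B_R\},\qquad\cG(R)=\int_{Q_R}g^2\dd\mu
\]
for $R\le\frac14$, and $\cG(R)=\cG(\frac14)$ for larger $R$. Our aim is to show that $\cG$ decays like a power of $R$.

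Let $V(\xi)=|\xi|^{q/2-1}\xi$. We recall the elementary equivalence
\begin{equation}\label{eq:V}
 |V(\xi')-V(\xi)|^2\approx\psi_\xi(|\xi'-\xi|),\qquad\psi_\xi(t)=(|\xi|+t)^{q-2}t^2,
\end{equation}
with constants depending on $q$. The function $\psi_\xi$ is increasing and convex. We define $\xi_R$ by $V(\xi_R)=\fint_{B_R}V(\kappa)$.

The weight $W^{q-2}$ may vanish by cancellation even where $\kappa$ is large. Nevertheless, $\cG$ controls the oscillation of $V(\kappa)$.

\begin{lemma}[Poincar\'e inequality]\label{lem:poinc}
For $R\le\frac1{16}$,
\[
 \fint_{B_R}|V(\kappa)-V(\xi_R)|^2\le C_0R^{-\theta}\cG(4R).
\]
\end{lemma}

\begin{proof}
Consider the averaging operators $K_w\phi(x)=\int_0^12(1-\vartheta)\phi(x+\vartheta w)\dd\vartheta$ and put $k_w=K_w\kappa$. Then $Du=wk_w/2$ and $D\kappa=w\,\partial_xk_w/2$. Hence
\[
 \int_0^Rw^\theta\int_{B_{2R}}|\partial_xV(k_w)|^2\dd x\dd w\le C_0\,\cG(4R).
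\]
So for $i\ge0$ there are $w_i\in(2^{-i-1}R,2^{-i}R)$ with
\begin{equation}\label{eq:wi}
 \int_{B_{2R}}|\partial_xV(k_{w_i})|^2\le C_0w_i^{-1-\theta}\cG(4R).
\end{equation}
The value $K_{w'}k_w(x)$ is an average of $k_w$ over $[x,x+w']$. Its distance from $k_w(x)$ is therefore at most $|k_w(y)-k_w(x)|$ for some $y$ in that interval. By~\eqref{eq:V} and the monotonicity of $\psi_\xi$,
\[
 |V(K_{w'}k_w)-V(k_w)|(x)\le C_0\int_x^{x+w'}|\partial_xV(k_w)| .
\]
Convolutions commute, so $K_{w'}k_w=K_wk_{w'}$. We apply the last estimate to $(w_i,w_{i+1})$ and to $(w_{i+1},w_i)$. With~\eqref{eq:wi} this gives
\[
 \|V(k_{w_i})-V(k_{w_{i+1}})\|_{L^2(B_R)}^2\le C_0w_i^{1-\theta}\cG(4R).
\]
Since $V(k_{w_i})\to V(\kappa)$ in $L^2$ and $\theta\le\frac12$, summation yields $\|V(\kappa)-V(k_{w_0})\|^2_{L^2(B_R)}\le C_0R^{1-\theta}\cG(4R)$. It remains to apply the usual Poincar\'e inequality and~\eqref{eq:wi} to $V(k_{w_0})$.
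\end{proof}

\begin{lemma}[Caccioppoli inequality with a hole]\label{lem:cacc}
For $r\le2^{-8}$,
\[
 \cG(r)\le C_0\sum_{j\ge2}j2^{-j/4}\big(\cG(2^{j+2}r)-\cG(r)\big)^{1/2}\,\cG(2^{j+2}r)^{1/2}+Cr^{1/(3q)} .
\]
\end{lemma}

\begin{proof}
Let $0\le\eta\le1$ be smooth and supported in $B_{2r}$, with $\eta=1$ on $B_r$ and $|\eta'|\le2/r$. We put
\[
 \xi=\xi_{2r},\qquad\phi=\eta(\kappa-\xi),\qquad\cC=D\phi-\eta(x)D\kappa=\overline{(\eta-\eta(x))(\kappa-\xi)} .
\]
Let $\phi_h$ and $\cC_h$ be defined in the same way with $v/h$ in place of $\kappa$. We test~\eqref{eq:ELh} with $\phi_h/h$, use~\eqref{eq:struc}, and let $h\to0$. The result is
\begin{equation}\label{eq:cacc}
\begin{split}
 \cG(r)\le{}&C_0\int_\Omega gW^{q/2-1}|\cC|\dd\mu+C\int_\Omega gW^{q/2}\big(|\phi(x)|+|\phi(x+w)|\big)\dd\mu\\
 &+C\int\eta(x)W^q\Delta^2\dd\mu+C\int(1+|\kappa|)|\phi|\dd x .
\end{split}
\end{equation}
To justify the limit, note that all integrals over $\{|w|>\varrho\}$ converge. On the right-hand side the parts over $\{|w|\le\varrho\}$ are small uniformly in $h$. This follows from the $L^2$-bound for $g_h/h$, from~\eqref{eq:known}, and from $\int W_h^{q-2}|\cC_h|^2\dd x\le C_r|w|^q$.

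By H\"older's inequality and~\eqref{eq:known},
\[
 r^{1/q}|\xi|+\|\phi\|_q\le C\|\kappa\|_{L^q(B_{2r})}\le Cr^{1/(3q)} .
\]
The second and fourth terms in~\eqref{eq:cacc} are at most $C\|\phi\|_2$. The third is at most $C(\|\kappa\|_{L^2(B_{2r})}^2+r^{1/2}\|\kappa\|_2^2)$. So all three are $O(r^{1/(3q)})$.

In the first term, $\cC$ vanishes on $Q_r$. It also vanishes unless the segment between $x$ and $x+w$ meets $B_{2r}$. Outside $Q_{1/32}$ this forces $|w|\ge\frac1{64}$, so that $|\cC|\le C(\eta(x)(1+|\xi|)+\|\phi\|_1)$. That region contributes $O(r^{1/(3q)})$ as well. What is left is covered by the sets
\[
 A_2=Q_{4r}\setminus Q_r,\qquad A_j=Q_{2^jr}\setminus Q_{2^{j-1}r}\quad(j\ge3,\ 2^jr\le\tfrac1{16}).
\]
We have $\int_{A_j}g^2\dd\mu\le\cG(2^{j+2}r)-\cG(r)$. By the Cauchy--Schwarz inequality it suffices to show
\begin{equation}\label{eq:comm}
 \int_{A_j}W^{q-2}|\cC|^2\dd\mu\le C_0j^22^{-j/2}\cG(2^{j+2}r).
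\end{equation}

Let $b=|\kappa-\xi|$. Lemma~\ref{lem:poinc}, a telescoping sum over the means $V(\xi_{2^ir})$, and~\eqref{eq:V} give
\begin{equation}\label{eq:psi}
 \fint_{B_{2^jr}}\psi_\xi(b)\le C_0j^2r^{-\theta}\cG(2^{j+2}r),\qquad j\ge1 .
\end{equation}
Since $W\le2|w|(|\xi|+\overline b)$, we have
\[
 W^{q-2}|\cC|^2\dd\mu\le C_0(|\xi|+\overline b)^{q-2}|\cC|^2|w|^{\theta-2}\dd x\dd w .
\]
On $A_2$ we use $|\cC|\le2|w|\overline b/r$ and Jensen's inequality $\psi_\xi(\overline b)\le\overline{\psi_\xi(b)}$. The integral in~\eqref{eq:comm} is then at most $C_0r^\theta\fint_{B_{4r}}\psi_\xi(b)$, as required.

For $j\ge3$ let $R=2^jr$, and let $b^*$ be the larger of the means of $b$ over $B_R$ and $B_{2r}$. At points of $A_j$ where $\cC\ne0$ we have $|w|\ge R/4$. Hence $\overline b\le C_0b^*$ and
\[
 |\cC|\le\eta(x)\overline b+\overline{\eta b}\le C_0\big(\eta(x)+r/R\big)b^* .
\]
So the integral in~\eqref{eq:comm} is at most $C_0R^\theta(r/R)\psi_\xi(b^*)$. By Jensen's inequality and~\eqref{eq:psi} this is bounded by $C_0j^22^{-j(1-\theta)}\cG(2^{j+2}r)$, which proves~\eqref{eq:comm}.
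\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C2}]
Only $p\le2q$ remains. Let $\omega_j$, $j\ge2$, be proportional to $j2^{-j/4}$ with sum one, and let $S(r)=\sum_j\omega_j\cG(2^{j+2}r)$. Lemma~\ref{lem:cacc} and Young's inequality give
\[
 \cG(r)\le\tfrac12S(r)+C_0\big(S(r)-\cG(r)\big)+Cr^{1/(3q)} .
\]
Adding $C_0\cG(r)$ to both sides, we obtain $\cG(r)\le\vartheta S(r)+Cr^{1/(3q)}$ with $\vartheta=\vartheta(n,q)<1$. Choose $\eps_*\in(0,\frac1{3q}]$ so small that $\vartheta'=\vartheta\sum_j\omega_j2^{(j+2)\eps_*}<1$. The finite quantity $M(\varrho)=\sup_{r\ge\varrho}r^{-\eps_*}\cG(r)$ satisfies $M(\varrho)\le\vartheta'M(\varrho)+C$, with $C$ independent of $\varrho$. Thus $\cG(r)\le Cr^{\eps_*}$.

If $\theta<\eps_*$, then Lemma~\ref{lem:poinc} and Campanato's theorem show that $V(\kappa)\in C^{(\eps_*-\theta)/2}$ near $0$. By~\eqref{eq:V}, $\kappa\in C^{(\eps_*-\theta)/q}$ near $0$.
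\end{proof}

\section{Bootstrapping}\label{sec:boot}

Where the curvature is continuous and does not vanish, the equation is no longer degenerate. To see this, we put
\begin{gather*}
 G(w,a,b,k)=|w|^{-q}F(a,b,wk),\qquad Y_w\phi=\big(\phi(x),\phi(x+w),D\phi/w\big),\\
 \mathrm d\tilde\mu=\chi(w)|w|^{1-\nu}\dd x\dd w .
\end{gather*}
With $\nabla$ acting on $(a,b,k)$, we have
\begin{equation}\label{eq:N}
 \langle\cN(u),\phi\rangle=\int\nabla G(w,Y_wu)\cdot Y_w\phi\dd\tilde\mu .
\end{equation}
By the formula for $F$, the function $G$ is smooth in all variables for $k\ne0$, and everywhere if $q=2$.

Let $\g$ be $C^2$ near $t_0$. If $q\ne2$, we assume $\g''(t_0)\ne0$ and take the chart so small that $|U''-U''(0)|\le\frac12|U''(0)|$. For $\phi$ supported in $J$, only segments $[x,x+w]$ that meet $J$ contribute to~\eqref{eq:N}. For those, $Y_wu$ stays in a compact set on which $G$ is smooth and $G_{kk}\ge c>0$. We cut off $G$ outside a neighbourhood of this set. Then all derivatives of $G$ are bounded, uniformly in $|w|\le3$.

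The operator $D$ has the Fourier multiplier $\int_0^1e^{i\vartheta w\xi}\dd\vartheta-1$, whose modulus is comparable to $\min\{|w\xi|,1\}$. Hence for $0<\nu<2$ and $t\in\R$,
\begin{equation}\label{eq:norm}
 \int\|Y_w\phi\|_{H^t}^2\,\chi(w)|w|^{1-\nu}\dd w\approx\|\phi\|^2_{H^{t+\nu/2}} .
\end{equation}

\begin{proposition}[Gain of regularity]\label{prop:boot}
Let $\nu>0$, and let $\g\in C^{2,\alpha}_{\rm loc}(O)$ be stationary on $O$. Assume that $q=2$ or $\g''\ne0$ on $O$. Suppose that in each chart $L$ is of class $C^j$, $j\ge2$, near $\{(x,U(x),u(x))\mid x\in J\}$. Then $\g'\in H^\tau_{\rm loc}(O)$ for all $\tau<j-1+\nu$.
\end{proposition}

\begin{proof}
We know that $u\in H^1$. Suppose $u\in H^\tau$ with $1\le\tau<j-1+\nu$. By~\eqref{eq:f} and the composition theorem, $f\in H^{\tau'}_{\rm loc}(J)$ for $\tau'=\min\{\tau,j-1\}$. Let $t=\tau-\nu/2>0$, fix an integer $N>\tau+1$, and put $v=\delta_h^Nu$ for small $h>0$. Then
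\[
 \|v\|_2\le Ch^\tau,\qquad\|v\|_{H^{\nu/2}}\le Ch^t .
\]
The functions $Y_wu$ are bounded in $C^\alpha$, uniformly in $w$. With $A=\nabla^2G(w,Y_wu)$, Lemma~\ref{lem:chain} and~\eqref{eq:norm} give
\[
 \big\|\delta_h^N[\nabla G(w,Y_wu)]-AY_wv\big\|_{L^2(\tilde\mu)}\le Ch^{t+\alpha}.
\]
So testing~\eqref{eq:EL} with $\delta_{-h}^N(\zeta^2v)$ yields
\[
 \int AY_wv\cdot Y_w(\zeta^2v)\dd\tilde\mu\le C\big(h^{2t+\alpha}+h^{\tau+\tau'}\big).
\]
We have $\|Y_w(\zeta\phi)-\zeta Y_w\phi\|_2\le C\|\phi\|_2$ uniformly in $w$. Up to an error $C\|v\|_2\|v\|_{H^{\nu/2}}$, the left-hand side therefore equals
\[
 \int AY_w(\zeta v)\cdot Y_w(\zeta v)\dd\tilde\mu\ge c\|\zeta v\|_{H^{\nu/2}}^2-C\|v\|_2^2 .
\]
Here we used $G_{kk}\ge c$ and~\eqref{eq:norm}. Altogether
\[
 \|\zeta v\|_{H^{\nu/2}}\le Ch^{t+\eps},\qquad\eps=\tfrac12\min\{\alpha,\ \nu/2,\ \tau'+\nu-\tau\}>0 .
\]
Thus $\|\delta_h^{N+1}u\|_{L^2(-1/4,1/4)}\le Ch^{\tau+\eps}$, and $u\in H^{\tau+\eps/2}$. The gain is bounded below as long as $\tau$ stays away from $j-1+\nu$.
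\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Since $\nu>\frac12$, the conclusion of Proposition~\ref{prop:boot} implies $\g\in C^j$. The Lagrangian~\eqref{eq:L} is of class $C^j$ for $j<q$, and it is smooth if $q$ is even. This proves~(ii) and~(iii).

For~(i), let $O'$ be the set of points of $O^*$ that take part in no cross tangent. By Taylor's formula there are no cross tangents near $(t,t)$ if $t\in O^*$. By compactness, $O'$ is therefore open. In a chart contained in $\g(O')$ both distances in~\eqref{eq:L} are bounded below near the points $(x,U(x),u(x))$. So $L$ is smooth there, and Proposition~\ref{prop:boot} applies on $O'$ for every $j$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

We first compute the singularity produced by a transversal cross tangent. Its leading coefficient has a fixed sign, so the contributions of several cross tangents cannot cancel.

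\begin{proposition}[Transversal cross tangents]\label{prop:cross}
Let $q$ not be an even integer, and let $\g$ be an admissible curve in $\R^3$ with a cross tangent $(t_0,t_1)$. Assume that for every cross tangent in which $t_0$ takes part, $\g$ is smooth near both points and the cross tangent is transversal. Then $\g$ is not stationary on any neighbourhood of $t_0$.
\end{proposition}

\begin{proof}
Suppose that it is. Transversality gives $\g''(t_0)\ne0$. We take a chart as in Section~\ref{sec:boot} in which $U$ is smooth. By~\eqref{eq:EL}, \eqref{eq:N}, and integration by parts, $|\int f\cdot\phi^{(N)}|\le C_N\|\phi\|_{H^1}$ for all $N$ and $\phi\in C^\infty_c(J)$. So $f$ is smooth. We show that this contradicts~\eqref{eq:f}.

Write $\omega=(x,z,a)$ and $\omega(x)=(x,U(x),u(x))$. With a cross tangent $(t_0,t_i)$ we associate the component of $\g(t)-X$ normal to $(1,a)$. With a cross tangent $(t_i,t_0)$ we associate the component of $X-\g(t)$ normal to $\g'(t)$. Using smooth orthonormal frames, we regard these as smooth maps $\mathbf n_i(\omega,t)\in\R^2$ defined near $(0,t_i)$. In both cases transversality says that $\partial_t\mathbf n_i$ and $\frac{\mathrm d}{\mathrm dx}\mathbf n_i(\omega(x),t)$ are linearly independent at $x=0$, $t=t_i$. In particular the $t_i$ are isolated. They do not accumulate at $t_0$, so there are finitely many.

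By the Morse lemma with parameters, a smooth substitution $t=t(\omega,\tau)$ gives $|\mathbf n_i|^2=\tau^2+d_i(\omega)^2$. Here the smooth function $d_i$ is the signed distance of the origin from the planar arc $\mathbf n_i(\omega,\cdot)$. We have $d_i(0)=0$ and $\dot d_i:=\frac{\mathrm d}{\mathrm dx}\big|_{0}d_i(\omega(x))\ne0$. Near $\omega=0$ we thus have, up to a smooth function,
\begin{equation}\label{eq:Lsing}
 L(\omega)=\sum_iI_i(d_i(\omega),\omega),\qquad I_i(d,\omega)=\int(\tau^2+d^2)^{q/2}\varrho_i(\omega,\tau)\dd\tau ,
\end{equation}
where $\varrho_i$ is smooth, compactly supported in $\tau$, and $\varrho_i(0,0)>0$.

Fix an even integer $M>q+1$ and let $(d,\omega)\to0$ with $d\ne0$. A derivative of $I_i$ containing $j<M$ differentiations in $d$ is bounded by $C\int_0^1(\tau+|d|)^{q-j}\dd\tau=o(|d|^{q+1-M})$. On the other hand, rescaling $\tau$ by $|d|$ gives
\[
 \partial_d^MI_i=\big(c_M\varrho_i(0,0)+o(1)\big)|d|^{q+1-M},\qquad c_M=\int_\R\partial_d^M\big|_{d=1}(\tau^2+d^2)^{q/2}\dd\tau .
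\]
The last integral is holomorphic in $q$ for $\operatorname{Re}q<M-1$. For $\operatorname{Re}q<-1$ we may integrate before differentiating. By analytic continuation,
\[
 c_M=\sqrt\pi\;\frac{\Gamma(-\frac{q+1}2)}{\Gamma(-\frac q2)}\prod_{j=0}^{M-1}(q+1-j).
\]
This is non-zero if $q$ is not an integer. It is also non-zero for odd $q$, where a simple pole meets a simple zero.

Let $\kappa_0=u'(0)$. For a cross tangent $(t_i,t_0)$, the function $d_i$ does not depend on $a$. For a cross tangent $(t_0,t_i)$ we have $d_i(x,0,0)=0$, because the line $(x,0)+\R(1,0)$ does not depend on $x$. In that case $\dot d_i=\partial_ad_i(0)\cdot\kappa_0$. So~\eqref{eq:f} yields, as $x\to0$,
\[
 f^{(M-1)}(x)\cdot\kappa_0=-\Big(c_M\sum_{(t_0,t_i)}\varrho_i(0,0)|\dot d_i|^{q+1}+o(1)\Big)|x|^{q+1-M}.
\]
The sum is positive, so $f$ is not smooth.
\end{proof}

Theorem~\ref{thm:knot} follows from Propositions~\ref{prop:cross} and~\ref{prop:top}.

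For Theorem~\ref{thm:ex} we will construct solutions of~\eqref{eq:EL}. That equation only accounts for variations of the graph function, so we need a converse to Proposition~\ref{prop:EL}.

\begin{lemma}[General variations]\label{lem:conv}
Let an admissible curve have a chart $U\in C^{1,1}$ in which $\cN(u)-f$ is constant on an open interval $I\subset J$. Let $U_i\to U$ in $C^1$, where the $U_i$ are bounded in $C^{1,1}$, smooth on $I$, and equal to $U$ near $\pm6$. Suppose that for the corresponding curves $E_i=(\cN(u_i)-f_i)'$ is bounded in $L^2(I)$. Then the curve is stationary on the arc over $I$.
\end{lemma}

\begin{proof}
Let $\Phi=(\Phi_1,\Phi^\perp)\in C_c^\infty(I,\R\times\R^{n-1})$. The tangential field $\Phi_1\,(1,u_i)$ generates reparametrizations of the $i$-th curve. So the first variation at that curve in direction $\Phi$ is $-\int E_i\cdot(\Phi^\perp-\Phi_1u_i)$. As a double integral it has an integrand dominated by $C|w|^{2q-p}$ near the diagonal. Hence it converges to the first variation at the given curve. Taking $\Phi_1=0$ we see that $E_i\rightharpoonup0$ in $L^2(I)$. Since $u_i\to u$ uniformly, the limit vanishes for every $\Phi$. The claim follows by density.
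\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\,{\rm(i)}]
We perturb a flat parabola. Let $e\in\R^2$ be a unit vector, $\mathbb T=\R/20\Z$, and
\begin{gather*}
 \mathcal K=\{\phi\in H^{1+\nu}(\mathbb T,\R^2)\mid\phi(0)=0,\ \|\phi'\|_{H^\nu}\le\delta\},\\
 U_\phi(x)=\eps\Big(\frac{x^2}2e+\zeta_0(x)\int_0^x\phi\Big).
\end{gather*}
As $\nu>\frac12$, the convex set $\mathcal K$ is compact in $C^1$. On $[-5,5]$ we have $u=\eps(xe+\phi)$, and the last entry of $Y_w(xe)$ is $e/2$.

For the function $G$ without cut-off, $G^\eps(w,Y)=\eps^{-q}G(w,\eps Y)$ tends to $G^0(Y)=|k|^q$ in $C^\infty_{\rm loc}(\{k\ne0\})$ as $\eps\to0$. Let $A$ be the Hessian of $G^0$ at $k=e/2$, and let
\[
 B(w,x,Y)=\zeta_0(x)\big[\nabla G^\eps(w,Y_w(xe)+Y)-\nabla G^\eps(w,Y_w(xe))-AY\big].
\]
On $\mathbb T$ we define
\[
 \langle\mathcal L\phi,\psi\rangle=\int AY_w\phi\cdot Y_w\psi\dd\tilde\mu,\qquad
 \langle\mathcal R(\phi),\psi\rangle=\int B(w,x,Y_w\phi)\cdot Y_w\psi\dd\tilde\mu .
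\]
By~\eqref{eq:N},
\[
 \eps^{1-q}\big(\cN(u)-\cN(\eps xe)\big)=\mathcal L\phi+\mathcal R(\phi)\qquad\text{on }J .
\]
The operator $\mathcal L$ is a Fourier multiplier. At frequencies $\xi\ne0$ it is positive definite and comparable to $|\xi|^\nu$. So it maps $\{\phi\in H^{1+\nu}\mid\phi(0)=0\}$ isomorphically onto $H^1$ modulo constants.

We have $B(w,x,0)=0$, and $\partial_YB(w,\cdot,0)\to0$ smoothly as $\eps\to0$. The tame product and composition estimates give $\|B(w,\cdot,Y)\|_{H^t}\le C(o(1)+\|Y\|_\infty)\|Y\|_{H^t}$ for $t>0$ and small $\|Y\|_\infty$. We use~\eqref{eq:norm}, which also holds on $\mathbb T$, with $t=\pm(1+\nu/2)$. By duality,
\[
 \|\mathcal R(\phi)\|_{H^1}\le C(o(1)+\delta)\delta\qquad\text{for }\phi\in\mathcal K .
\]
We fix $\eps$ so small that $\mathcal L^{-1}\mathcal R(\mathcal K)\subset\frac12\mathcal K$ for all small $\delta$.

Next we complete the graph of $U_0$ to a smooth embedded closed curve in $\R^3$. We let the new arc cross the $x$-axis once, perpendicularly to the plane of the parabola. By general position we may assume that it meets the axis nowhere else and that none of its tangent lines contains the origin. Replacing $U_0$ by $U_\phi$ gives a curve $\Gamma_\phi$. We fix $\delta$ so small that every $\Gamma_\phi$ is embedded and $U_\phi''\cdot e>0$. Then the origin takes part in exactly one cross tangent of $\Gamma_\phi$, and this one is transversal.

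Let $f_\phi$ be given by~\eqref{eq:f} for $\Gamma_\phi$ and $\lambda=1$, and put $g_\phi=\eps^{1-q}(f_\phi-\cN(\eps xe))$. The function $\cN(\eps xe)$ is smooth on $J$. The singular part~\eqref{eq:Lsing} of $L$ does not depend on $\phi$. It is of class $C^{1,1}$ because $\int_0^1(\tau+|d|)^{q-2}\dd\tau$ is bounded. Hence the $g_\phi$ are uniformly Lipschitz on a fixed neighbourhood of $0$, and
\[
 \|\zeta(\cdot/r)(g_\phi-g_\phi(0))\|_{H^1}\le Cr^{1/2}.
\]
For small $r$, the map
\[
 \phi\mapsto\mathcal L^{-1}\big[\zeta(\cdot/r)(g_\phi-g_\phi(0))-\mathcal R(\phi)\big]
\]
therefore sends $\mathcal K$ to itself. It is continuous from $C^1$ to distributions, and hence to $C^1$ by compactness. Schauder's theorem provides a fixed point. For this $\phi$, the function $\cN(u)-f_\phi$ is constant on $(-\frac r2,\frac r2)$.

We approximate $\phi$ by smooth elements of $\mathcal K$. The above $H^1$-bounds and Lemma~\ref{lem:conv} show that $\Gamma_\phi$ is stationary near the origin. By Proposition~\ref{prop:cross} it is not smooth there.
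\end{proof}

The second example has a different cause. For small $p$ the self-interaction of a $C^{1,1}$-arc is of order zero, and distant parts of the curve can cancel its ellipticity.

\begin{proof}[Proof of Theorem~\ref{thm:ex}\,{\rm(ii)}]
Here $n=2$, and $q+2\le p<2q-2$ forces $q>4$.

\emph{Step 1: the equation for $U\in C^{1,1}$.} Let $L^{-1}$ denote~\eqref{eq:L} with $\lambda=0$. For $j\ge0$ define $L^j$ in the same way, but with the weight $\chi(2^j(y-x))-\chi(2^{j+1}(y-x))$ on $\Gamma_0$ and zero elsewhere. Put $T=\partial_x+a\partial_z$ and
\[
 \cA^j=L^j_{aa},\qquad\cB^j=L^j_z-TL^j_a,\qquad\text{evaluated at }(x,U(x),u(x)).
\]
Along the curve $\frac{\mathrm d}{\mathrm dx}=T+u'\partial_a$. So the first variation of $\TP$ in direction $(0,\varphi)$ is $\sum_j\int(\cB^j-\cA^ju')\varphi$.

Up to harmless factors, the two distances in $L^j$ are the moduli of
\[
 U(y)-z-a(y-x)\qquad\text{and}\qquad z-U(y)-u(y)(x-y).
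\]
Assign the weight $1$ to $T$ and $\partial_a$, and the weight $2$ to $\partial_z$. On the curve, a derivative of total weight $i$ of either expression is $O(|y-x|^{2-i})$. Each differentiation of the remaining factors costs at most $|y-x|^{-1}$. Hence derivatives of $L^j$ of weight $i\le3$ are $O(2^{-j(2q-p+1-i)})$ on the curve, and
\begin{equation}\label{eq:AB}
 \|\cA^j\|_{C^{0,1}(J)}+\|\cB^j\|_{C^{0,1}(J)}\le C2^{-j(2q-p-2)},\qquad j\ge0,
\end{equation}
with $C$ depending only on $p$, $q$, and a bound for $\|U\|_{C^{1,1}}$. Thus $\cA=\sum_{j\ge-1}\cA^j$ and $\cB=\sum_{j\ge-1}\cB^j$ are Lipschitz functions. On bounded subsets of $C^{1,1}$, they depend continuously on $U$ from $C^1$ to $C^0$. The equation $(\cN(u)-f)'=0$ reads
\begin{equation}\label{eq:ode}
 \big(\cA+\lambda(1+u^2)^{-3/2}\big)u'=\cB .
\end{equation}

\emph{Step 2: the distant part of the curve.} A unit mass at $P=(\tau,1)$ with tangent direction $(1,-1)$ contributes to~\eqref{eq:L} the function
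\[
 \Lambda(x,z,a)=\frac{(1+a^2)^{(1-q)/2}(\xi_2-a\xi_1)^q+2^{-q/2}(1+a^2)^{1/2}(\xi_1+\xi_2)^q}{|\xi|^p},\qquad\xi=P-(x,z),
\]
which is smooth near the origin. There we compute
\begin{align*}
 \Lambda_{aa}&=1-q+2^{-q/2}+O(\tau),\\
 c_1:=2\Lambda_{aaa}&=6q(q-1)\tau+O(\tau^3),\\
 c_2:=2(\Lambda_{xz}-\Lambda_{xxa})&=2^{1-q/2}q(q-1-p)+O(\tau),\\
 c_3:=2(\Lambda_z-\Lambda_{xa})&=2(p-2q)+2^{1-q/2}(p-q)+O(\tau).
\end{align*}
We fix a small $\tau<0$. Then all four numbers are negative, and we put $k=(c_2/c_1)^{1/2}$.

For a large integer $M$ and $|\varrho|\le\frac12$ we place a meander at each of the points $\pm P$. It consists of $M^2$ parallel segments of direction $(1,-1)$, length $(1\pm\varrho)/M$, and spacing $M^{-4}$, joined by half circles. We connect the two meanders and $[-6,6]\times\{0\}$ to a closed embedded planar $C^{1,1}$-curve that depends continuously on $\varrho$. The connecting arcs have bounded length and keep a fixed distance from $\operatorname{supp}\zeta_0\times\{0\}$.

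For small $r>0$ let
\[
 \mathcal K=\{u\in C^{0,1}([-r,r])\mid u(0)=0,\ \tfrac k2\le u'(x)\sgn x\le2k\text{ a.e.}\}.
\]
This set is convex and compact in $C^0$. We extend $u\in\mathcal K$ by constants and replace the segment by the graph of $U=\zeta_0\int_0^xu$. As $M\to\infty$,
\[
 M^{-1}L^{-1}\to(1+\varrho)\Lambda(x,z,a)+(1-\varrho)\Lambda(-x,-z,a)
\]
in $C^3$ near the origin, uniformly in $u$ and $\varrho$.

\emph{Step 3: a fixed point.} Let $|\varrho|\le r$ and $\hat\cA=\cA-\cA(0)(1+u^2)^{-3/2}$. We choose first $r$ small and then $M$ large. By Step~2, \eqref{eq:AB}, and Taylor's formula we have $\cA(0)<0$, $|\cB(0)/(Mc_3)-\varrho|\le r$, and
\[
 M^{-1}\hat\cA=c_1u+o(1)\,x,\qquad M^{-1}(\cB-\cB(0))=c_2x+o(1)\,x\qquad\text{on }[-r,r],
\]
where $o(1)$ is uniformly as small as we wish. Define
\[
 \tilde u(x)=\Big(2\int_0^x\frac{u\,(\cB-\cB(0))}{\hat\cA}\Big)^{1/2},\qquad\tilde\varrho=\varrho-\frac{\cB(0)}{Mc_3}.
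\]
Since $u\ge k|x|/2$, the integrand is $k^2x(1+o(1))$. So $\tilde u'=k\sgn x\,(1+o(1))$. Thus $(u,\varrho)\mapsto(\tilde u,\tilde\varrho)$ maps $\mathcal K\times[-r,r]$ to itself. It is continuous by dominated convergence, and Schauder's theorem yields a fixed point.

At the fixed point $\cB(0)=0$ and $\hat\cA u'=\cB$ on $(-r,r)$. This is~\eqref{eq:ode} with $\lambda=-\cA(0)>0$. By Step~1, Lemma~\ref{lem:conv} applies to local mollifications of $U$, so the curve is stationary on the arc over $(-r,r)$. Finally, $U''\ge k/2$ to the right of $0$ and $U''\le-k/2$ to the left, so the curve is not $C^2$.
\end{proof}

\appendix

\section{Chain rule}

The following lemma is a version of Bony's linearization theorem~\cite{Bo} for differences. The proof uses Meyer's telescoping series~\cite{Me}.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $B$ be smooth with bounded derivatives, $t>0$, $0<\alpha<1$, and $N>t+\alpha$. For $Y\in H^t\cap C^\alpha(\R,\R^d)$ and $0<h<1$,
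\[
 \|\delta_h^N[B(Y)]-B'(Y)\delta_h^NY\|_2\le Ch^{t+\alpha}\|Y\|_{H^t},
\]
where $C$ depends on $Y$ only through a bound for $\|Y\|_{C^\alpha}$.
\end{lemma}

\begin{proof}
Let $Y=\sum_{l\ge0}Y_l$ be a Littlewood--Paley decomposition. Then
\[
 B(Y)-B(0)=\sum_lm_lY_l,\qquad m_l=\int_0^1B'(Y_0+\dots+Y_{l-1}+\vartheta Y_l)\dd\vartheta .
\]
The $m_l$ are bounded in $C^\alpha$. They satisfy $\|m_l-B'(Y)\|_\infty\le C2^{-l\alpha}$ and $\|m_l^{(i)}\|_\infty\le C2^{l(i-\alpha)}$ for $i\ge1$. By the discrete Leibniz rule, the function to be estimated is the sum over $l$ of
\[
 (m_l-B'(Y))\,\delta_h^NY_l+\sum_{i=1}^N\binom Ni\,\delta_h^im_l\;(\delta_h^{N-i}Y_l)(\cdot+ih).
\]
This has $L^2$-norm at most $C2^{-l\alpha}(2^lh)^N\|Y_l\|_2$ if $2^lh\le1$, and at most $Ch^\alpha\|Y_l\|_2$ otherwise. We sum, using $\|Y_l\|_2\le C2^{-lt}\|Y\|_{H^t}$.
\end{proof}

\section{Knotted curves have cross tangents}

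The argument below is in the tradition of Pannwitz's work on secants of knots~\cite{Pa}, and we claim no novelty for it.

\begin{proposition}[Existence of cross tangents]\label{prop:top}
A smooth embedded closed curve in $\R^3$ without cross tangents is unknotted.
\end{proposition}

\begin{proof}
The loops $\g+r\g'$, $r>0$, avoid the image $\Gamma$ of $\g$. For large $r$ they lie outside a ball containing $\Gamma$. So all of them are contractible in $\R^3\setminus\Gamma$. For small $r$ they lie in a tubular neighbourhood $\mathcal T$ of $\Gamma$ and are homotopic in $\mathcal T$ to its core. Projecting radially, we obtain a non-trivial element in the kernel of $\pi_1(\partial\mathcal T)\to\pi_1(\R^3\setminus\Gamma)$. By the loop theorem this homomorphism is injective for every non-trivial tame knot~\cite[Sect.~4.B]{Ro}.
\end{proof}

\end{document}
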